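\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subs}[theorem]{}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bA{\mathbb{A}}
\def\bP{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\Spec{\mathrm{Spec}\,}
\def\ord{\mathrm{ord}}

\title{Specialization of Cremona equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, unlike birational equivalence, Cremona equivalence of reduced hypersurfaces does not specialize in equisingular families. The counterexamples have two components and exist in every dimension. Specialization does hold, in any characteristic, if no component of the limit is ruled, or if the hypersurface is irreducible and has a non-zero logarithmic plurigenus. For irreducible complex plane curves it always holds.
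\end{abstract}

\maketitle

\section{Introduction}

\begin{subs}{\bf Motivation.}
Let $H$ and $H'$ be reduced hypersurfaces in $\bP^n$, with $n\ge2$. They are {\it Cremona equivalent} if some birational self-map of $\bP^n$ is a local isomorphism at the generic points of $H$ and sends $H$ onto $H'$. This relation is finer than birational equivalence. Its study is classical for plane curves, see \cite{KM,CC}, and was taken up in higher dimensions by Mella and Polastri \cite{MP2}.

Kontsevich and Tschinkel \cite{KT}, following Nicaise and Shinder \cite{NS}, showed that birational equivalence specializes in smooth proper families in characteristic zero. For non-ruled varieties this goes back to Matsusaka and Mumford \cite{MM}. Chambert-Loir, Kontsevich, and Tschinkel \cite{CKT} proved a version for varieties with a logarithmic volume form.

One can ask if the embedded notion specializes too. There are two reasons to expect this. Birational subvarieties of $\bP^n$ of codimension at least two are always Cremona equivalent, by \cite{MP1}, and so are cones over birational hypersurfaces, by \cite{Me}. In these cases specialization follows from \cite{KT}. We do not know of an earlier treatment for arbitrary hypersurfaces.

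We show that the answer is negative in general, and we give two conditions under which it is positive.
\end{subs}

\begin{subs}{\bf Pairs and families.}
A {\it pair} $(X,D)$ over a field consists of a smooth proper geometrically connected variety $X$ of dimension $n\ge2$ and a reduced divisor $D$. It is {\it smooth} if $D$ is smooth. Two pairs $(X,D)$ and $(Y,E)$ are {\it birational} if some birational map $X\dashrightarrow Y$ is a local isomorphism at the generic points of $D$ and sends $D$ onto $E$. A {\it smooth family of pairs} $(\cX,\cD)$ consists of a smooth proper morphism with geometrically connected fibers and a divisor $\cD\subset\cX$ that is smooth over the base.

Let $T$ be a smooth complex curve and $\cH\subset\bP^n\times T$ a flat family of reduced hypersurfaces $H_t$. We call it {\it equisingular} if it has a simultaneous embedded resolution. That is, there are a smooth family of pairs $(\cX,\cD)$ over $T$ and a projective $T$-morphism $\cX\to\bP^n\times T$, birational on every fiber, such that $D_t$ is the strict transform of $H_t$ for every $t$.
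\end{subs}

\begin{subs}{\bf Main result.}
Our counterexamples are as follows.
\end{subs}

\begin{theorem}\label{thmMain}
For every $n\ge 2$ there are equisingular families $\cH$ and $\cH'$ of hypersurfaces in $\bP^n_\bC$, over a neighborhood of $0\in\bA^1$, such that $H_t$ and $H'_t$ are Cremona equivalent for all $t\ne0$, but $H_0$ and $H'_0$ are not. Each member is the union of a hyperplane and an irreducible hypersurface. For $n=2$, each member has degree $7$, and its singularities are three nodes and three ordinary triple points.
\end{theorem}

The examples come from a family of cubic surfaces in which an $A_1$-singularity degenerates to an $A_2$-singularity. The exceptional curve of the former can be made to tend to either exceptional curve of the latter. This non-uniqueness of simultaneous resolutions is familiar from K3 surfaces, see \cite{BR}. The second component of the hypersurface serves to tell the two limits apart.

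The proof uses a component that is ruled and along which no logarithmic pluricanonical form has a pole. The next result shows that this is not an accident.

\begin{theorem}\label{thmPos}
Let $R$ be a discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$, of arbitrary characteristics. Let $(\cX,\cD)$ and $(\cY,\cE)$ be smooth families of pairs over $R$, with $\cD\neq0$, whose generic fibers $(X_K,D_K)$ and $(Y_K,E_K)$ are birational. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item No irreducible component of $D_k$ is ruled.
\item The divisor $D_k$ is irreducible, $H^0(X_K,\omega_{X_K}(D_K)^{\otimes m})\ne0$ for some $m\ge1$, and all plurigenera of $X_k$ vanish.
\end{enumerate}
Then the special fibers $(X_k,D_k)$ and $(Y_k,E_k)$ are birational.
\end{theorem}

The {\it logarithmic plurigenera} of a complex hypersurface $H$ are the numbers $h^0(X,\omega_X(D)^{\otimes m})$, $m\ge1$, for any smooth pair $(X,D)$ birational to $(\bP^n,H)$. They do not depend on the pair, see Lemma \ref{lemForms}.

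\begin{corollary}\label{corHyp}
Let $\cH$ and $\cH'$ be equisingular families of hypersurfaces in $\bP^n_\bC$ over a connected smooth curve $T$, and let $0\in T$. Suppose that $H_t$ and $H'_t$ are Cremona equivalent for uncountably many $t$. Then $H_0$ and $H'_0$ are Cremona equivalent in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item no component of $H_0$ is ruled;
\item the very general $H_t$ is irreducible and has a non-zero logarithmic plurigenus;
\item $n=2$ and $H_0$ is irreducible.
\end{enumerate}
\end{corollary}

So in the plane, two is the smallest number of components of a counterexample. For $n\ge3$ we do not settle the case of irreducible ruled hypersurfaces all of whose logarithmic plurigenera vanish. In particular, we leave open the following.

\begin{ques}
Let $n\ge3$. Does Cremona equivalence to a hyperplane specialize in equisingular families?
\end{ques}

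\begin{subs}{\bf Outline.}
Section \ref{secMain} contains the proof of Theorem \ref{thmMain}, first for curves and then in higher dimensions. In Section \ref{secPos} we prove Theorem \ref{thmPos}. No resolution of singularities or weak factorization is needed there. In Section \ref{secCurves} we deduce Corollary \ref{corHyp}.
\end{subs}

\section{Proof of the main result}\label{secMain}

\begin{subs}{\bf Notation and terminology.}
The residue field of a point or a valuation $x$ is denoted by $k(x)$. We identify a prime divisor with its valuation. A function field over $k$ is {\it ruled} if it is a simple transcendental extension of a subfield containing $k$. A variety is ruled if its function field is.

The following fact is standard. We include the proof since we need it over an arbitrary field.
\end{subs}

\begin{lemma}\label{lemForms}
Let $(X,D)$ be a smooth pair and $\theta\in H^0(X,\omega_X(D)^{\otimes m})$. Let $V$ be a smooth variety birational to $X$, and $G\subset V$ a prime divisor along which $\theta$ has a pole. Then $G$ is the strict transform of a component of $D$. In particular, a birational map of smooth pairs identifies their spaces $H^0(X,\omega_X^{\otimes m}(jD))$ for all $0\le j\le m$.
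\end{lemma}

\begin{proof}
Let $x\in X$ be the image of the generic point of $G$. If $x\notin D$, then $\theta$ is regular along $G$. Suppose that $x$ is a non-generic point of $D$. Choose \'etale coordinates $z,x_2,\ldots,x_n$ at $x$ with $D=\{z=0\}$, and put $\alpha=dx_2\wedge\cdots\wedge dx_n$. Write $z=us^a$, with $u$ a unit and $s$ a uniformizer along $G$. Then
$$
\frac{dz}{z}\wedge\alpha=\frac{du}{u}\wedge\alpha+a\,\frac{ds\wedge\alpha}{s}.
$$
The functions $x_2,\ldots,x_n$ are algebraically dependent on $G$, so $(s,x_2,\ldots,x_n)$ is not \'etale at the generic point of $G$. Hence $ds\wedge\alpha$ vanishes along $G$, and $\theta$ is again regular. Thus $x$ is a generic point of $D$.
\end{proof}

In the rest of this section we work over $\bC$.

\begin{subs}{\bf The two limits.}\label{subLimits}
Let $f=x^3+y^3-z^3$. This cubic meets the lines $L=\{x=0\}$ and $L'=\{y=0\}$ transversally in the six points
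$$
(0:1:\epsilon),\quad (1:0:\epsilon),\qquad \epsilon^3=1.
$$
Let $S\to\bP^2$ be the blow-up of these points. Their ideal is $(xy,f)$. So the anticanonical system of $S$ is base point free, and it is spanned by $x^2y$, $xy^2$, $xyz$, and $f$. It defines a birational morphism from $S$ onto the cubic surface
$$
\Sigma=\{wxy=f\}\subset\bP^3.
$$
The only singular point of $\Sigma$ is $o=(0:0:0:1)$, and the birational map $\Sigma\dashrightarrow\bP^2$ is the projection from $o$.

Every automorphism of $\Sigma$ is linear, since the embedding is anticanonical, and it fixes $o$. Hence it induces a linear automorphism of $\bP^2$. This permutes the six points, as they correspond to the lines on $\Sigma$ through $o$. Four of the six points are in general position, so $\mathrm{Aut}(\Sigma)$ is finite.

For a general quadratic form $g(x,y,z)$, consider the sextic
$$
B=\{f^2-x^2y^2g=0\}.
$$
At each of the six points, $f$ and $xy$ are local coordinates and $g\ne0$. So $B$ has a node there, and both branches are transverse to $L\cup L'$. It meets $L\cup L'$ nowhere else. The strict transform $\tilde B\in|-2K_S|$ is the pull-back of the quadric $w^2=g$. These quadrics span a base point free system on $\bP^3$, so $\tilde B$ is smooth and connected by Bertini's theorem. Its genus is $4$. Thus both $B+L$ and $B+L'$ have three nodes, three ordinary triple points, and no other singularities.
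\end{subs}

\begin{lemma}\label{lemDistinct}
For general $g$, the curves $B+L$ and $B+L'$ are not Cremona equivalent.
\end{lemma}

\begin{proof}
An equivalence $\varphi$ must preserve $B$, because of the genus, and send $L$ to $L'$. By Lemma \ref{lemForms}, it acts linearly on $H^0(S,\omega_S(\tilde B))$. Since $K_S+\tilde B\sim-K_S$, it follows that $\varphi\in\mathrm{Aut}(\Sigma)$. So $\varphi$ is one of finitely many linear maps, independent of $g$, which exchange $L$ and $L'$.

For each of these maps, invariance is a closed condition on the members of the linear system spanned by $f^2$ and the forms $x^2y^2g$. The member $x^4y^2$ is not invariant. Hence a general member is invariant under none of them.
\end{proof}

\begin{subs}{\bf The two families.}\label{subFamilies}
For $t\in\bA^1$, put
\begin{align*}
q_t&=xy-tz^2, & f_t&=x^3+y^3-(1+t^3)z^3,\\
n_t&=y^3-t^3x^3-t^3z^3-3t^2xyz, & h_t&=(1+t^3)x^3+y^3-z^3,
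\end{align*}
and
$$
\tau_t(x,y,z)=(xy+tz^2,\;y^2-t^2xz,\;yz+tx^2).
$$
Expanding gives
\begin{equation}\label{eqId}
\tau_{-t}\circ\tau_t=n_t\cdot(x,y,z),\qquad q_t\circ\tau_t=n_t\,x,\qquad f_t\circ\tau_t=n_t\,h_t.
\end{equation}
By the first identity, $\tau_t$ is a Cremona transformation and an open immersion on $\{n_t\ne0\}$. Define
$$
M_t=\{q_t\,(f_t^2-q_t^2\,g)=0\},\qquad b_t=h_t^2-x^2\,(g\circ\tau_t),\qquad H_t=\{x\,b_t=0\}.
$$
By (\ref{eqId}), the equation of $M_t$ pulls back under $\tau_t$ to $n_t^3\,x\,b_t$. Since $\tau_0=y\cdot(x,y,z)$, we have $H_0=B+L$.

The forms $q_t$ and $f_t$ are invariant under the involution $\iota$ exchanging $x$ and $y$. Repeat the construction, keeping $g$ and $M_t$, but with $\tau'_t=\iota\circ\tau_t\circ\iota$ in place of $\tau_t$. This gives a family $H'_t$ with $H'_0=B+L'$.
\end{subs}

\begin{proof}[Proof of Theorem \ref{thmMain} for $n=2$]
Consider the six disjoint sections
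$$
(0:1:\epsilon),\quad (1:-t\epsilon^2:\epsilon),\qquad \epsilon^3=1,
$$
of $\bP^2\times\bA^1$. The form $h_t$ vanishes on all of them, $x$ vanishes on the first three, and $\tau_t$ vanishes on the last three. So $b_t$ vanishes to order at least two along each.

Let $\cX$ be the blow-up of these sections, so that $X_0=S$. Let $\cL$ be the strict transform of $L\times\bA^1$, and let $\cB$ be the pull-back of $\{b_t=0\}$ minus twice the exceptional divisor. The fibers of $\cL$ and $\cB$ over $0$ are the strict transforms of $L$ and $B$. They are smooth, connected, disjoint, and transverse to the exceptional curves. The same then holds for all $t$ in a Zariski neighborhood $T$ of $0$. So the family $H_t$ is equisingular over $T$, with the stated components and singularities. The same argument applies to $H'_t$, and gives $\cX'$ and $\cL'$.

The sextic $f_t^2-q_t^2g$ is irreducible for $t=0$. So, after shrinking $T$, the curve $M_t$ has exactly two components for $t\ne0$. Neither component of $H_t$ lies in the cubic $\{n_t=0\}$. Hence $\tau_t$ is a Cremona equivalence from $H_t$ to $M_t$ for $t\neq0$. Likewise $\tau'_t$ is one from $H'_t$ to $M_t$. We conclude by Lemma \ref{lemDistinct}.
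\end{proof}

\begin{subs}{\bf Higher dimensions.}
Cones cannot be expected to retain the difference between the two limits, in view of \cite{Me}. We use a product instead, and replace $B$ by a divisor that is positive on both factors.

Let $\Sigma_t=\{wq_t=f_t\}\subset\bP^3$. The four cubics $(x\tau_t,h_t)$ vanish on the six sections, and for $t=0$ they are those of \ref{subLimits}. So, after shrinking $T$, they define a morphism $\cX\to\bP^3\times T$. By (\ref{eqId}), it maps $X_t$ birationally onto $\Sigma_t$. Similarly we obtain morphisms $X'_t\to\Sigma_t$. For $t=0$ both are the morphism $S\to\Sigma$. For $t\ne0$ the induced birational map $X_t\dashrightarrow X'_t$ is $(\tau'_t)^{-1}\circ\tau_t$, which sends $L_t$ to $L'_t$.
\end{subs}

\begin{proof}[Proof of Theorem \ref{thmMain} for $n\ge3$]
Let $r=n-2$ and $d=r+4$. Let $G\subset\bP^3\times\bP^r$ be a general divisor of bidegree $(d,d)$, and let $\cG$, $\cG'$ be its pull-backs to $\cX\times\bP^r$, $\cX'\times\bP^r$. By Bertini's theorem their fibers are smooth and connected, after shrinking $T$. The pairs
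\begin{equation}\label{eqPairs}
(X_t\times\bP^r,\;G_t+L_t\times\bP^r)\quad\text{and}\quad(X'_t\times\bP^r,\;G'_t+L'_t\times\bP^r)
\end{equation}
are birational for $t\ne0$, since $G_t$ dominates $X_t$.

Suppose that $\varphi$ is a birational map between them for $t=0$. The divisor $K_{S\times\bP^r}+G_0$ is the pull-back of the very ample class $\cO(d-1,3)$ on the normal variety $\Sigma\times\bP^r$. By adjunction $G_0=G'_0$ is not ruled, so $\varphi$ preserves it. By Lemma \ref{lemForms}, $\varphi$ is then an automorphism of $\Sigma\times\bP^r$ preserving the restriction of $G$.

It preserves the singular locus $\{o\}\times\bP^r$, hence the numerical class of a line in $\bP^r$, hence the projection to $\Sigma$. Every morphism $\Sigma\to\mathrm{PGL}_{r+1}$ is constant, so $\varphi=(\gamma,\delta)$ with $\gamma\in\mathrm{Aut}(\Sigma)$ and $\delta\in\mathrm{PGL}_{r+1}$. Now $\delta$ preserves the general hypersurface of degree $d\ge5$ cut out by $G$ on $\{o\}\times\bP^r$. Such a hypersurface has no non-trivial linear automorphisms; this is classical for $r\le2$, and see \cite{MaMo} for $r\ge3$. So $\delta=1$. Then $\gamma$ preserves a general member of $|\cO_\Sigma(d)|$. The finite group $\mathrm{Aut}(\Sigma)$ acts faithfully on this system, so $\gamma=1$. This is impossible, as $\varphi$ sends $L_0\times\bP^r$ to $L'_0\times\bP^r$.

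It remains to realize the pairs (\ref{eqPairs}) in $\bP^n$. The line $\ell=\{z=0\}$ misses the six sections. Let $P\subset\bP^r$ be a hyperplane. The identification $\bA^2\times\bA^r=\bA^n$ extends to a morphism from the blow-up of $\bP^2\times\bP^r$ along $\ell\times P$ to $\bP^n$. On $\cX\times\bP^r$, the divisor $\cG$ and the pull-backs of $\cL$, $\ell$, $P$, and the six exceptional divisors have relative simple normal crossings near $t=0$, again by Bertini's theorem. Blow up the preimage of $\ell\times P$, and then the intersection of the strict transforms of $\cG$ and $\cL\times\bP^r$. The result is a smooth family of pairs with a morphism to $\bP^n\times T$. This morphism is birational on each fiber and contracts neither of the two components. Their image is the required family $\cH$, and the image of $\cL\times\bP^r$ is a hyperplane. We construct $\cH'$ in the same way.
\end{proof}

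\section{Cases of specialization}\label{secPos}

In this section we prove Theorem \ref{thmPos}. We may replace $R$ by its completion. Then the connected components of $\cD$ and $\cE$ have geometrically irreducible fibers. We use the given birational map to identify the function fields of $\cX$ and $\cY$, and to match the components of $\cD$ with those of $\cE$. Let $\pi$ be a uniformizer of $R$, and let $v_X$, $v_Y$ be the valuations given by $X_k$, $Y_k$.

\begin{subs}{\bf Valuations and blow-ups.}
We use the following classical results.
\begin{enumerate}[label=(\alph*)]
\item Let $A$ be a regular local ring of dimension $d\ge2$ with residue field $\kappa$. If a valuation $v$ of its fraction field dominates $A$ and $k(v)$ has transcendence degree $d-1$ over $\kappa$, then $k(v)=\kappa'(s)$ with $\kappa'$ finitely generated over $\kappa$ and $s$ transcendental over $\kappa'$ \cite[Proposition 3]{Ab}.
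\item If a two-dimensional regular local ring birationally dominates another one, then it is obtained from the latter by finitely many quadratic transforms \cite[Theorem 3]{Ab}.
\item Let $v$ be a valuation of $\kappa(s)$ whose residue field is transcendental over that of $v|_\kappa$. Then the former is a simple transcendental extension of a finite extension of the latter \cite{Oh}.
\item A rational map from a regular two-dimensional Noetherian scheme to a scheme proper over the same base becomes a morphism after finitely many blow-ups of closed points \cite[Theorem 26.1]{Li}.
\end{enumerate}

Let $A$ be a two-dimensional regular local ring with regular parameters $\pi,z$ and residue field $\kappa$. Let $W\to\Spec A$ be a composition of blow-ups of closed points. The reduced preimage of $\{\pi z=0\}$ has simple normal crossings, and its dual graph is a tree. Its components are the strict transforms $P$ of $\{\pi=0\}$ and $Z$ of $\{z=0\}$, and exceptional curves $\Gamma\cong\bP^1_{\kappa(\Gamma)}$ with $\kappa(\Gamma)$ finite over $\kappa$.
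\end{subs}

\begin{lemma}\label{lemTree}
The path from an exceptional curve $\Gamma$ to $P$ leaves $\Gamma$ through a $\kappa(\Gamma)$-rational point. All nodes on the path from $P$ to $Z$ have residue field $\kappa$.
\end{lemma}

\begin{proof}
We induct on the number of blow-ups. Blowing up a point $q$ adds a leaf to the tree or subdivides an edge. The new curve is $\bP^1_{k(q)}$, and it meets the others in $k(q)$-rational points. The old curves are unchanged, and so are the points through which paths between them leave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPos} (i)]
Fix a component $\cD^\circ$ of $\cD$ and the corresponding component $\cE^\circ$ of $\cE$. Let $\xi$ and $\zeta$ be the generic points of their special fibers. The field $\kappa=k(\xi)$ is not ruled and has transcendence degree $n-1$ over $k$. As in \cite{MM}, it follows from (a) that the center of the valuation ring $\cO_{\cD^\circ,\xi}$ on $\cE^\circ$ has codimension one. So
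\begin{equation}\label{eqSame}
\cO_{\cD^\circ,\xi}=\cO_{\cE^\circ,\zeta}.
\end{equation}
In particular, the hypothesis is symmetric in the two families.

By (d), there are a composition of blow-ups $V\to\Spec\cO_{\cY,\zeta}$ and a birational $R$-morphism $\rho:V\to\cX$. Let $\Gamma_0,\Gamma_1,\ldots,\Gamma_{m+1}$ be the path on $V$ from the strict transform $\Gamma_0$ of $Y_k$ to the strict transform $\Gamma_{m+1}$ of $\cE^\circ$. Put $p_l=\Gamma_{l-1}\cap\Gamma_l$. Every $p_l$ has residue field $\kappa$ by Lemma \ref{lemTree}, and $\rho(p_{m+1})=\xi$ by (\ref{eqSame}).

We claim that every $\rho(p_l)$ is a point of codimension one of $X_k$, and that for $1\le l\le m$,
\begin{equation}\label{eqConst}
\rho(p_l)=\rho(p_{l+1})\quad\text{unless the valuation of $\Gamma_l$ is $v_X$.}
\end{equation}
We use descending induction on $l$. Let $x=\rho(p_{l+1})$. The generic point of $\Gamma_l$ maps either to the generic point of $X_k$ or to $x$. In the first case, the valuation of $\Gamma_l$ is $v_X$. Then $\ord_{p_l}$ is a valuation of $k(X_k)$ with residue field $\kappa$, so its center $\rho(p_l)$ has codimension one by (a). In the second case, $k(\Gamma_l)=\kappa'(s)$ with $\kappa'$ finite over $k(x)$, by (a). If $\ord_{p_l}$ were non-trivial on $\kappa'$, the residue field of its restriction would have transcendence degree at most $n-2$, and $\kappa$ would be ruled by (c). So it is trivial on $k(x)$, which means that $\rho(p_l)=x$. This proves the claim.

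\smallskip\noindent
{\it Case $v_X=v_Y$.} None of $\Gamma_1,\ldots,\Gamma_m$ has valuation $v_X$, so $\rho(p_1)=\xi$ by (\ref{eqConst}). Hence $\cO_{Y_k,\zeta}$ birationally dominates $\cO_{X_k,\xi}$, and these discrete valuation rings are equal. This holds for every component, so the special fibers are birational as pairs.

\smallskip\noindent
{\it Case $v_X\ne v_Y$.} Now the generic point of $\Gamma_0$ maps to $x=\rho(p_1)$. Thus $x$ is the center of $v_Y$, and it does not depend on the chosen component. Let $j$ be the index such that $\Gamma_j$ has valuation $v_X$, and put $j=m+1$ if there is none. By (\ref{eqConst}), the points $p_1,\ldots,p_j$ map to $x$, and $x=\xi$ if $j=m+1$.

Let $A=\cO_{\cX,x}$, with regular parameters $\pi,z$, where $z$ is an equation of $\cD^\circ$ if $x=\xi$. By (b), each of $p_1,\ldots,p_j$ is a point infinitely near to $x$. Choose $W\to\Spec A$ on which all of them have been blown up. Then $\Gamma_0,\ldots,\Gamma_{j-1}$ correspond to exceptional curves on $W$. The curve $\Gamma_j$ corresponds to $P$ if $j\le m$, and to $Z$ if $j=m+1$.

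On $W$, the path joining $\Gamma_{l-1}$ to $\Gamma_l$ meets both curves at the points given by $p_l$. Since $p_l$ and $p_{l+1}$ define different valuations of $k(\Gamma_l)$, these paths concatenate without backtracking. Therefore the path from $\Gamma_0$ to $\Gamma_j$ on $W$ leaves $\Gamma_0$ through $p_1$.

On $W$ we have $\Gamma_0\cong\bP^1_{\kappa'}$, where $\kappa'$ is the algebraic closure of $k(x)$ in $k(Y_k)$. The point through which the path to $P$ leaves $\Gamma_0$ does not depend on $W$. There are two possibilities. Either $p_1$ is this point, or $x=\xi$ and $p_1$ lies on the path from $P$ to $Z$. In both cases $p_1$ is $\kappa'$-rational, by Lemma \ref{lemTree}. Each possibility occurs for at most one component of $\cE$.

So $E_k$ has one or two components, and they correspond to distinct rational points of $\bP^1_{\kappa'}$. In particular $\kappa'\cong\kappa$. Hence $(Y_k,E_k)$ is birational to
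$$
(D^\circ_k\times\bP^1,\;D^\circ_k\times\{0\})\qquad\text{or}\qquad(D^\circ_k\times\bP^1,\;D^\circ_k\times\{0,\infty\}),
$$
according to the number of components. By symmetry and (\ref{eqSame}), the pair $(X_k,D_k)$ is birational to the same one.
\end{proof}

\begin{remark}
The proof shows that the given birational map itself specializes, except possibly for the two product pairs above. The exception is needed, as one sees by multiplying the coordinate of $\bP^1$ by $\pi$.
\end{remark}

For the second part we compare the orders of a pluricanonical form along the two special fibers. This is the idea behind the weight function of \cite{MN}; see also \cite{CKT}.

\begin{proof}[Proof of Theorem \ref{thmPos} (ii)]
Both $D_k$ and $E_k$ are irreducible. Let $\theta$ be a non-zero section of $\omega_{X_K}(D_K)^{\otimes m}$. By Lemma \ref{lemForms}, it is also a section of $\omega_{Y_K}(E_K)^{\otimes m}$. Let $e_X$ and $e_Y$ be its orders along the special fibers, as a rational section of $\omega_{\cX/R}^{\otimes m}$ and of $\omega_{\cY/R}^{\otimes m}$.

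We first show that $v_X=v_Y$. This step is symmetric in the two families. So, multiplying $\theta$ by a power of $\pi$, we may assume that $0=e_X\ge e_Y$. Then $\theta$ is a global section of $\omega_{\cX/R}(\cD)^{\otimes m}$. Let $x\in\cX$ be the center of $v_Y$, and choose \'etale coordinates $z,x_2,\ldots,x_n$ over $R$ at $x$, with $\cD=\{z=0\}$ if $x\in\cD$. Put $\alpha=dx_2\wedge\cdots\wedge dx_n$.

If $x\notin\cD$, then $\theta=h\,(dz\wedge\alpha)^{\otimes m}$ with $h\in\cO_{\cX,x}$. So $e_Y=0$, and $dz\wedge\alpha$ is non-zero on $Y_k$. The coordinates are then algebraically independent on $Y_k$. Hence $x$ is the generic point of $X_k$, and $v_X=v_Y$.

If $x\in\cD$, write $z=\pi^au$ with $a\ge1$ and $v_Y(u)=0$. As $d\pi=0$, we have
$$
\theta=h\,\Big(\frac{dz}{z}\wedge\alpha\Big)^{\otimes m}=h\,\Big(\frac{du}{u}\wedge\alpha\Big)^{\otimes m},\qquad h\in\cO_{\cX,x}.
$$
Again $e_Y=0$, the function $h$ is a unit, and $u,x_2,\ldots,x_n$ are algebraically independent on $Y_k$. So $x$ is the generic point of $D_k$. Moreover, the valuation ring of $v_Y$ dominates the localization of $\cO_{\cX,x}[z/\pi^a]$ at the prime $(\pi)$. This localization is a discrete valuation ring, so the two are equal, and $k(Y_k)=k(D_k)(u)$. Thus $Y_k$ is birational to $D_k\times\bP^1$, and $\theta|_{Y_k}$ has poles along both $D_k\times\{0\}$ and $D_k\times\{\infty\}$. But $\theta|_{Y_k}$ is a section of $\omega_{Y_k}(E_k)^{\otimes m}$ and $E_k$ is irreducible. This contradicts Lemma \ref{lemForms}.

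So $v_X=v_Y$, and the special fibers have the same function field. The reduction of $\theta$ is a non-zero section of both $\omega_{X_k}(D_k)^{\otimes m}$ and $\omega_{Y_k}(E_k)^{\otimes m}$. Since the plurigenera of $X_k$ vanish, it has a pole along $D_k$. By Lemma \ref{lemForms} applied to $(Y_k,E_k)$, the divisor $D_k$ is the strict transform of $E_k$.
\end{proof}

\section{Hypersurfaces and plane curves}\label{secCurves}

For plane curves we need two more known results. The first is the criterion of Coolidge, in the form given by Mohan Kumar and Murthy. The second is the invariance of logarithmic plurigenera.

\begin{theorem}[\cite{KM}]\label{thmKM}
Let $H\subset\bP^2_\bC$ be an irreducible rational curve and $(X,D)$ an embedded resolution of it. If $|2K_X+D|$ is empty, then $H$ is Cremona equivalent to a line.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{HMX}}]\label{thmHMX}
Let $\cX\to T$ be a smooth projective morphism to a connected smooth complex variety. Let $\Delta$ be a $\mathbb{Q}$-divisor with coefficients in $[0,1)$ whose support has relative simple normal crossings. If $m\ge1$ and $m\Delta$ is integral, then $h^0(X_t,m(K_{X_t}+\Delta_t))$ is independent of $t$.
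\end{theorem}

\begin{proof}[Proof of Corollary \ref{corHyp}]
Let $(\cX,\cD)$ and $(\cY,\cE)$ be simultaneous embedded resolutions of the two families. All the data are defined over a countable algebraically closed subfield $k_0\subset\bC$. By assumption, the fibers are birational at some $t\in T(\bC)$ that is not defined over $k_0$. Such a point lies over the generic point of the model of $T$ over $k_0$. So the geometric generic fibers are birational as pairs. After replacing $T$ by a finite cover, the generic fibers are birational.

We apply Theorem \ref{thmPos} with $R=\cO_{T,0}$. The variety $X_0$ is rational, so its plurigenera vanish. The number of components of $D_t$ is constant. This gives (i) and (ii).

In case (iii), we may assume by (i) that $H_0$ is rational. The genus is constant in both families, so $H'_0$ is irreducible and rational as well. If $|2K_{X_K}+D_K|$ is non-empty, then Theorem \ref{thmPos} (ii) applies with $m=2$. Otherwise $|2K_{Y_K}+E_K|$ is empty too, by Lemma \ref{lemForms}. Apply Theorem \ref{thmHMX} with $m=2$ to $\frac12\cD$ and to $\frac12\cE$. It shows that $|2K_{X_0}+D_0|$ and $|2K_{Y_0}+E_0|$ are empty. By Theorem \ref{thmKM}, both $H_0$ and $H'_0$ are Cremona equivalent to a line.
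\end{proof}

\end{document}
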